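\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}

\title[Chains in cell spheres]{Face numbers of barycentric subdivisions of cell spheres can have linearly many peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The chain polynomial of a regular cell decomposition of a sphere records the face numbers of its barycentric subdivision. Brenti \& Welker asked whether it is real-rooted for boundaries of polytopes, and Athanasiadis \& Kalampogia-Evangelinou extended the question to all Gorenstein* posets. Faustini, Ferroni \& Piazza recently showed that it need not be log-concave.

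We show that for cell spheres even unimodality fails. In dimension $d-1$ we determine exactly which inequalities between consecutive coefficients always hold. They leave a window from about $2d/3$ to about $3d/4$. Away from the ends of this window, any set of at most $\varepsilon d$ coefficients can be put in any prescribed order. Consequently, the largest possible number of peaks has order $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be the poset of nonempty cells of a regular CW complex homeomorphic to the sphere $S^{d-1}$, and let $f_k(P)$ be the number of $k$-element chains in $P$. These chains are the $(k-1)$-dimensional faces of the barycentric subdivision. Our main result, Theorem~\ref{thm:main}, concerns the relative order of the coefficients of the \emph{chain polynomial}
\[
f_P(t)\coloneqq\sum_{k=0}^d f_k(P)\,t^k .
\]

F.~Brenti and V.~Welker \cite{BW} proved that $f_P$ is real-rooted for simplicial spheres, and asked whether this is so for the boundary of every convex polytope \cite[Question~1]{BW}. C.~Athanasiadis \cite{Ath} confirmed it for cubical polytopes. C.~Athanasiadis and K.~Kalampogia-Evangelinou \cite[Question~5.2]{AKE} posed the question for Gorenstein* posets, a class that contains the face posets of all regular cell spheres. Both questions were answered negatively by T.~Faustini, L.~Ferroni and L.~Piazza \cite[Theorem~7.4]{FFP}, who found a polytope of dimension $140$ whose chain polynomial is not log-concave.

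A weaker consequence of real-rootedness is \emph{unimodality}: the coefficients first weakly increase and then weakly decrease. To our knowledge, this property had not been decided for regular cell spheres or for Gorenstein* posets. We show that
\[
f_0\le f_1\le\dots\le f_{\lfloor(2d+2)/3\rfloor}
\qquad\text{and}\qquad
f_{\lceil(3d-2)/4\rceil}\ge\dots\ge f_d
\]
always hold, that neither range can be extended, and that between the two ranges linearly many coefficients can be ordered arbitrarily. This settles the unimodality question for both classes. Our examples are not boundaries of polytopes, although their barycentric subdivisions are, and we do not decide whether the chain polynomial of a polytope is always unimodal.

There is a classical counterpart for the face numbers of simplicial polytopes themselves. These need not be unimodal, but A.~Bj\"orner \cite{Bj94} showed that they increase on roughly the first half and decrease on roughly the last quarter.

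Our inequalities rest on K.~Karu's theorem \cite{Karu} that the $cd$-index is nonnegative. R.~Stanley \cite{Sta} observed that each single $cd$-monomial is approached by joins of polygons and $0$-spheres. We need mixtures of such limits with finely tuned weights, and we obtain them from the unzipping operation of S.~Murai and E.~Nevo \cite{MN}, which reverses the zipping of N.~Reading \cite{Rea}. The plan of first making a sequence almost constant and then perturbing it goes back to work of Y.~Alavi, P.~Malde, A.~Schwenk and P.~Erd\H{o}s \cite{AMSE} on independent sets. In our setting each available summand is spread over about $\sqrt d$ coefficients, so no coefficient can be adjusted on its own. We get around this with a telescoping sum indexed by a point of the unit circle.

The paper is organised as follows. Section~\ref{sec:def} contains the definitions and the main theorem. In Section~\ref{sec:basic} we expand chain polynomials in a convenient basis and derive the inequalities. In Section~\ref{sec:unzip} we construct the spheres, and in Section~\ref{sec:circle} we study the telescoping sum. Section~\ref{sec:final} completes the proof by interpolation.

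\section{Definitions and main theorem}\label{sec:def}

All posets are finite. The \emph{order complex} $\Delta(P)$ of a poset $P$ is the simplicial complex of its chains. We use the notation $f_k(P)$ and $f_P(t)$ for every poset, so that $f_\emptyset(t)=1$. We write $P_{<z}$ and $P_{>z}$ for the subposets of elements strictly below and strictly above $z$, and $y\lessdot x$ if $x$ covers $y$. The coefficient of $t^k$ in a polynomial $p$ is $[t^k]p$.

\begin{definition}
A poset $P$ is a \emph{cell sphere of rank $d$} if
\begin{itemize}
\item $\Delta(P)$ is homeomorphic to $S^{d-1}$, and
\item for each $z\in P$ there is an $r\ge1$, the \emph{rank} of $z$, such that $\Delta(P_{<z})$ is homeomorphic to $S^{r-2}$.
\end{itemize}
Here $S^{-1}$ is the empty space.
\end{definition}

By a result of A.~Bj\"orner \cite{Bj84}, these are precisely the posets of nonempty cells of regular CW decompositions of $S^{d-1}$. An element of rank $r$ is a cell of dimension $r-1$, and $\Delta(P)$ is the barycentric subdivision. Adjoining a minimum and a maximum to $P$ gives a Gorenstein* poset.

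\begin{example}\label{ex:basic}
The two-element antichain is a cell sphere of rank $1$ with chain polynomial $1+2t$. The vertices and edges of an $m$-gon form a cell sphere of rank $2$ with chain polynomial $1+2m(t+t^2)$. Placing one cell sphere entirely above another gives a cell sphere, since the order complexes are joined. The ranks add and the chain polynomials multiply.

In particular, let $C_d$ consist of two elements $a_r,b_r$ for each $1\le r\le d$, with any two elements of different index ordered by index. Then $C_d$ is a cell sphere of rank $d$ with chain polynomial $(1+2t)^d$, and $\Delta(C_d)$ is the boundary of the cross-polytope.
\end{example}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[(i)]
\item Let $1\le k\le d$. Then $f_{k-1}(P)\le f_k(P)$ for all cell spheres $P$ of rank $d$ if and only if $3k\le 2d+2$.
\item Let $0\le k<d$. Then $f_k(P)\ge f_{k+1}(P)$ for all cell spheres $P$ of rank $d$ if and only if $4k\ge 3d-2$.
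\item Let $0<\delta<1/24$, put $\varepsilon=\delta^2/(8\log(70/\delta))$, and let $d$ be sufficiently large in terms of $\delta$. Let $k_1,\dots,k_N$ be distinct integers, listed in any order, with $N\le\varepsilon d$ and
\[
\Bigl(\frac23+\delta\Bigr)d\le k_\ell\le\Bigl(\frac34-\delta\Bigr)d\qquad\text{for all }\ell .
\]
Then there is a cell sphere $P$ of rank $d$ such that
\[
f_{k_1}(P)<f_{k_2}(P)<\dots<f_{k_N}(P)
\]
and $\Delta(P)$ is the boundary complex of a convex polytope.
\end{enumerate}
\end{theorem}

A \emph{peak} of $f_P$ is an index $k$ with $f_{k-1}(P)<f_k(P)>f_{k+1}(P)$.

\begin{corollary}
For all large $d$, the maximal number of peaks of the chain polynomial of a cell sphere of rank $d$ lies between $d/10^5$ and $d/24+2$.
\end{corollary}
\begin{proof}
By (i) and (ii) all peaks lie between $\lfloor(2d+2)/3\rfloor$ and $\lceil(3d-2)/4\rceil$. These numbers differ by at most $d/12+1/4$, and peaks are never adjacent. This gives the upper bound.

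For the lower bound take $\delta=1/25$. Then $\varepsilon>1/40000$ and the interval in (iii) has length $d/300$. Choose $\lfloor d/40000\rfloor$ consecutive integers in it and list the odd ones before the even ones.
\end{proof}

Throughout the paper we put $n=\lfloor d/2\rfloor$ and use the \emph{basic polynomials}
\[
g_j(t)\coloneqq(t+t^2)^j(1+2t)^{d-2j},\qquad 0\le j\le n .
\]

\begin{example}
For $d\le20$ we have $d/12+1/4<2$, so (i) and (ii) leave at most one pair of consecutive coefficients undecided. Hence $f_P$ is unimodal.

Now let $d=120$. We have
\[
[t^k]g_1=2^{k-2}\binom{119}{k-1}\frac{239-k}{119}
\qquad\text{and}\qquad
[t^k]g_{60}=\binom{60}{k-60}.
\]
Let $A$ and $B$ be the multiples of $g_1$ and $g_{60}$ in which $t^{85}$ has coefficient $1$. Their coefficients near this index are as follows.
\[
\begin{array}{c|ccc}
k&84&85&86\\\hline
A&155/132&1&9/11\\
B&25/36&1&35/26\\
A+\frac{11}{20}B&1.556\ldots&1.55&1.558\ldots
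\end{array}
\]
By Proposition~\ref{prop:realise} below, the last polynomial is a limit of positive multiples of chain polynomials. So some cell sphere of rank $120$ satisfies $f_{84}>f_{85}<f_{86}$.
\end{example}

The proof of (iii) has three steps. We first show that every nonnegative combination of $g_1,\dots,g_n$ can be approximated by cell spheres. Next, for each $\xi$ on the unit circle close to $1$, we find a complex combination whose $k$-th coefficient is exponentially close to $\xi^{-k}$ inside the window. The choice $\xi=1$ has positive weights and almost constant coefficients. Finally, we superpose the other choices on a large multiple of this one.

\section{The basic polynomials}\label{sec:basic}

We use the following consequence of the nonnegativity of the $cd$-index; see also \'S.~Gal \cite{Gal}.

\begin{theorem}[K.~Karu \cite{Karu}]\label{thm:karu}
For every cell sphere $P$ of rank $d$ there are numbers $\gamma_0,\dots,\gamma_n\ge0$ such that $f_P=\sum_j\gamma_jg_j$.
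\end{theorem}

Indeed, the $ab$-index specialises to $f_P$ at $\mathbf a=1+t$ and $\mathbf b=t$. Under this substitution $\mathbf c=\mathbf a+\mathbf b$ becomes $1+2t$, and $\mathbf d=\mathbf{ab}+\mathbf{ba}$ becomes $2(t+t^2)$.

We say that a polynomial $p$ \emph{rises at $k$} if $[t^k]p>[t^{k-1}]p$, and \emph{falls at $k$} if $[t^k]p<[t^{k-1}]p$.

\begin{lemma}\label{lem:compare}
Let $0\le j<n$. If $g_{j+1}$ falls at $k$, then so does $g_j$. If $k>j$ and $g_j$ rises at $k$, then so does $g_{j+1}$.
\end{lemma}
\begin{proof}
Let $q=\sum_kq_kt^k=(t+t^2)^j(1+2t)^{d-2j-2}$. As $q$ has only real nonpositive roots, its coefficients are log-concave without internal zeros. The first nonzero one is $q_j$. We have $g_j=4g_{j+1}+q$ and
\[
[t^k]g_{j+1}-[t^{k-1}]g_{j+1}=q_{k-1}-q_{k-3}.
\]
If $g_{j+1}$ falls at $k$, then $q_{k-1}<q_{k-3}$. Hence $q_k\le q_{k-1}$, and $g_j$ falls at $k$.

If $g_j$ rises at $k>j$, then $g_{j+1}$ or $q$ rises at $k$. In the second case log-concavity gives $0<q_j<\dots<q_k$. Thus $q_{k-1}>q_{k-3}$, and $g_{j+1}$ rises at $k$ as well.
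\end{proof}

\begin{lemma}\label{lem:extreme}
For $1\le k\le d$, the polynomial $g_0$ falls at $k$ if and only if $3k>2d+2$. For $n\le k<d$, the polynomial $g_n$ rises at $k+1$ if and only if $4k<3d-2$.
\end{lemma}
\begin{proof}
The first claim follows from $[t^k]g_0/[t^{k-1}]g_0=2(d-k+1)/k$.

For the second put $s=k-n$. If $d=2n$, then $[t^k]g_n=\binom ns$. So $g_n$ rises at $k+1$ exactly when $2s<n-1$, that is, when $4k<3d-2$. If $d=2n+1$, then $[t^k]g_n=\binom{n+1}{s}\frac{n+1+s}{n+1}$, and therefore
\[
\frac{[t^{k+1}]g_n}{[t^k]g_n}=\frac{n+1-s}{s+1}\cdot\frac{n+2+s}{n+1+s}.
\]
For $2s\le n$ this exceeds $1$. For $2s\ge n+1$ the two factors are at most $s/(s+1)$ and $(s+1)/s$, respectively. The condition $2s\le n$ is again equivalent to $4k<3d-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i) and (ii)]
If $3k\le2d+2$, then by the two lemmas no $g_j$ falls at $k$. By Theorem~\ref{thm:karu}, neither does $f_P$. If $3k>2d+2$, then $f_{C_d}=g_0$ falls at $k$. This proves (i).

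If $4k\ge3d-2$, then $k\ge n$. By the two lemmas no $g_j$ rises at $k+1$, so neither does $f_P$. Suppose that $4k<3d-2$. If $k<n$, then $f_{C_d}$ rises at $k+1$. If $k\ge n$, then $g_n$ rises at $k+1$, and for large $m$ so does
\[
\bigl(1+2m(t+t^2)\bigr)^n(1+2t)^{d-2n}.
\]
By Example~\ref{ex:basic} this is the chain polynomial of a cell sphere of rank $d$.
\end{proof}

\begin{remark}
Karu's theorem holds for the proper part of every Gorenstein* poset. Hence Theorem~\ref{thm:main} is also valid for this larger class.
\end{remark}

\section{Unzipping}\label{sec:unzip}

In this section we realise combinations of basic polynomials. We recall the operation of S.~Murai and E.~Nevo \cite{MN} and verify the properties that we need.

\begin{definition}
Let $y\lessdot x$ in a poset $P$. The poset $P'$ obtained by \emph{unzipping} $y\lessdot x$ has two new elements $x'$ and $y'$. Its strict order relations are
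\begin{itemize}
\item all relations of $P$ except $y<x$,
\item $y<x'$, $y'<x'$ and $y'<x$,
\item $v<y'$ and $v<x'$ for all $v\in P_{<y}$, and
\item $y'<w$ and $x'<w$ for all $w\in P_{>x}$.
\end{itemize}
We call $x$ the \emph{top} of the unzipping.
\end{definition}

For a cell complex, this cuts a thin lens $x'$, bounded by $y$ and a copy $y'$ of $y$, out of the cell $x$. For instance, it turns an $m$-gon into an $(m+1)$-gon.

\begin{lemma}\label{lem:unzip}
Let $P'$ be obtained from $P$ by unzipping $y\lessdot x$.
\begin{enumerate}[(a)]
\item $\Delta(P')$ is obtained from $\Delta(P)$ by two stellar subdivisions of edges, and
\[
f_{P'}=f_P+2(t+t^2)\,f_{P_{<y}}\,f_{P_{>x}}.
\]
\item Let $z\in P$. If $z>x$, then $P'_{<z}$ is obtained from $P_{<z}$ by unzipping $y\lessdot x$. If $z=x$, then $P'_{<z}\cong P_{<z}$. Otherwise $P'_{<z}=P_{<z}$.
\item We have $P'_{<y'}=P_{<y}$, and $P'_{<x'}$ consists of $P_{<y}$ with the antichain $\{y,y'\}$ placed above it.
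\item If $P$ is a cell sphere of rank $d$, then so is $P'$. The old elements keep their ranks, and $x',y'$ have the ranks of $x,y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L=P_{<y}\cup P_{>x}$. The link of the edge $\{x,y\}$ in $\Delta(P)$ is $\Delta(L)$. Passing to $\Delta(P')$ replaces the join of this edge with $\Delta(L)$ by the join of the path $y,x',y',x$ with $\Delta(L)$. The path has two more vertices and two more edges, which gives (a).

Parts (b) and (c) are read off from the definition; the isomorphism for $z=x$ replaces $y$ by $y'$. Part (d) follows from (a)--(c), since subdivisions and suspensions of spheres are spheres.
\end{proof}

To unzip $y\lessdot x$ \emph{$m$ times} means to unzip $y\lessdot x$, then $y'\lessdot x$, and so on. Each step has top $x$ and adds the same polynomial $2(t+t^2)f_{P_{<y}}f_{P_{>x}}$.

\begin{proposition}\label{prop:realise}
Let $d\ge2$ and $w_1,\dots,w_n\ge0$. Then $\sum_{j=1}^nw_jg_j$ is a coefficientwise limit of positive multiples of polynomials $f_P$, where $P$ is a cell sphere of rank $d$ and $\Delta(P)$ is the boundary complex of a convex polytope.
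\end{proposition}
\begin{proof}
We start with $C_d$ and only apply unzippings. Stellar subdivisions of the boundary of a polytope are again boundaries of polytopes, see G.~Ewald and G.~Shephard \cite{ES}. So by Lemma~\ref{lem:unzip} every poset that occurs is of the required kind. The \emph{lower polynomial} of an element is the chain polynomial of the set of elements currently below it.

We perform stages $j=1,\dots,n$. At the beginning of stage $j$ the relations $a_{2j-1}<a_{2j}<\dots<a_d$ will still be present. Let $p_j$ be the lower polynomial of $a_{2j-1}$ at this moment, so that $p_1=1$. Stage $j$ produces an element $s_j\lessdot a_d$ with lower polynomial
\begin{equation}\label{eq:ridge}
(1+2t)^{d-2j}p_j .
\end{equation}

If $2j=d$, we put $s_j=a_{d-1}$ and do nothing else. Otherwise we choose $m_j\ge1$ and unzip $a_{2j-1}\lessdot a_{2j}$ exactly $m_j$ times. Let $c_{2j}$ be the last new element of rank $2j$. It lies below $a_{2j+1}$ and has lower polynomial $(1+2t)p_j$. Then, for $r=2j,\dots,d-2$ in turn, we unzip $c_r\lessdot a_{r+1}$ once and let $c_{r+1}$ be the new element of rank $r+1$. It lies below $a_{r+2}$, and by Lemma~\ref{lem:unzip}(c) its lower polynomial is $1+2t$ times that of $c_r$. Hence $s_j\coloneqq c_{d-1}$ has lower polynomial \eqref{eq:ridge}. The only relation of $C_d$ removed in this stage is $a_{2j-1}<a_{2j}$, so the next stage can begin.

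By Lemma~\ref{lem:unzip}(c), no $a_r$ with $r\ge2j$ lies below $s_j$. Every later unzipping has such an element as its top. By Lemma~\ref{lem:unzip}(b), the poset below $s_j$ therefore never changes again. The relation $s_j<a_d$ also survives all stages, because none of them uses $a_d$ as a top.

Next we choose the numbers $m_j$. For $j<n$, let $q_j$ be the lower polynomial of $a_{2j+1}$ at the beginning of stage $j$. It does not depend on $m_j$. Only the first $m_j$ unzippings of the stage affect this lower polynomial, and Lemma~\ref{lem:unzip}(a) and (b) give
\[
p_{j+1}=q_j+2m_j(t+t^2)p_j .
\]
Write $\bar p_j=p_j/p_j(1)$. As $m_j\to\infty$, the polynomial $\bar p_{j+1}$ tends to $\frac12(t+t^2)\bar p_j$. Choosing $m_1,m_2,\dots$ large one after another, we can thus make $2^{j-1}\bar p_j$ as close to $(t+t^2)^{j-1}$ as we wish, for all $j$ simultaneously.

Let $Q$ be the poset after stage $n$. Its elements $s_1,\dots,s_n$ are distinct. Given $M>0$, we unzip each $s_j\lessdot a_d$ exactly $\lfloor 2^{j-2}w_jM/p_j(1)\rfloor$ times and call the result $P$. Since $a_d$ is maximal, Lemma~\ref{lem:unzip} and \eqref{eq:ridge} yield
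\[
\lim_{M\to\infty}\frac{f_P}{M}=\sum_{j=1}^nw_j\,(t+t^2)(1+2t)^{d-2j}\,2^{j-1}\bar p_j .
\]
By our choice of the $m_j$, the right hand side is arbitrarily close to $\sum_jw_jg_j$.
\end{proof}

\section{Points on the unit circle}\label{sec:circle}

From now on we fix $0<\delta<1/24$ and assume $d\ge2$. We put
\[
U=\{e^{\ii\theta}:|\theta|\le\delta\}
\qquad\text{and}\qquad
\Lambda=e^{\delta^2(d+2)/4}.
\]

\begin{definition}
For $\xi\in U$ let
\[
w_j(\xi)\coloneqq\frac1{(1+\xi)(1+2\xi)\,g_j(\xi)}
\qquad\text{and}\qquad
H_\xi(t)\coloneqq\sum_{j=1}^nw_j(\xi)\,g_j(t).
\]
\end{definition}

We also need the basic polynomials of rank $d+2$, which we denote by
\[
G_j(t)=(t+t^2)^j(1+2t)^{d+2-2j},\qquad1\le j\le n+1 .
\]

\begin{lemma}\label{lem:telescope}
For $\xi\in U$ we have
\[
H_\xi(t)=R_\xi(t)\left(\frac{G_1(t)}{G_1(\xi)}-\frac{G_{n+1}(t)}{G_{n+1}(\xi)}\right),
\quad\text{where}\quad
R_\xi(t)=\frac{\xi(1+2\xi)}{(\xi-t)(1+\xi+t)}.
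\]
\end{lemma}
\begin{proof}
Using $(1+2t)^2=1+4(t+t^2)$, we obtain
\begin{align*}
\frac{G_j(t)}{G_j(\xi)}-\frac{G_{j+1}(t)}{G_{j+1}(\xi)}
&=\frac{g_j(t)}{g_j(\xi)}\left(\frac{(1+2t)^2}{(1+2\xi)^2}-\frac{t+t^2}{\xi+\xi^2}\right)\\
&=\frac{g_j(t)}{g_j(\xi)}\cdot\frac{(\xi-t)(1+\xi+t)}{\xi(1+\xi)(1+2\xi)^2}
=\frac{w_j(\xi)g_j(t)}{R_\xi(t)}.
\end{align*}
Now sum over $1\le j\le n$.
\end{proof}

\begin{lemma}\label{lem:bounds}
For $\xi\in U$ we have $|w_j(\xi)|\le\Lambda\,w_j(1)$ and
\[
\frac{G_j(e^{\pm\delta})}{|G_j(\xi)|}\le\exp\Bigl(\pm\delta\mu_j+\frac38\delta^2(d+2)\Bigr),
\quad\text{where}\quad
\mu_j=\frac{2(d+2)}3+\frac j6 .
\]
\end{lemma}
\begin{proof}
After division by their values at $1$, both $G_j(t)$ and $(1+t)(1+2t)g_j(t)$ are products of $d+2$ factors $1-p+pt$ with $p\in\{1,\frac12,\frac23\}$. For $G_j$ the numbers $p$ add up to $\mu_j$. If $\xi=e^{\ii\theta}$ with $|\theta|\le\delta$, then
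\[
|1-p+p\xi|\ge\operatorname{Re}\bigl(e^{-\ii\theta/2}(1-p+p\xi)\bigr)=\cos(\theta/2)\ge e^{-\delta^2/4}.
\]
Moreover, the second derivative of $s\mapsto\log(1-p+pe^s)$ is at most $1/4$. This gives W.~Hoeffding's bound $1-p+pe^s\le e^{ps+s^2/8}$ for real $s$. Multiplying these estimates over all factors proves both claims.
\end{proof}

\begin{proposition}\label{prop:wave}
If $\xi\in U$ and $k$ is an integer with $(\frac23+\delta)d\le k\le(\frac34-\delta)d$, then
\[
\bigl|[t^k]H_\xi-\xi^{-k}\bigr|\le\frac{20}{\delta}\,e^{-\delta^2d/2}.
\]
\end{proposition}
\begin{proof}
The poles of $R_\xi$ are $\xi$ and $-1-\xi$. We have $|1+\xi|>1.9$ and $e^\delta<1.05$, so $\xi$ is the only pole in the disc $|t|\le e^\delta$. On the two circles $|t|=e^{\pm\delta}$ we have $|\xi-t|\ge\delta/2$ and $|1+\xi+t|\ge3/4$, and hence $|R_\xi(t)|\le8/\delta$.

We extract $[t^k]H_\xi$ from Lemma~\ref{lem:telescope} by integrating over the inner circle, and move the term containing $G_1$ to the outer circle. Since $R_\xi$ has residue $-\xi$ at $\xi$, this gives
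\begin{align*}
[t^k]H_\xi=\xi^{-k}
&+\frac1{2\pi\ii}\oint_{|t|=e^{\delta}}R_\xi(t)\frac{G_1(t)}{G_1(\xi)}\frac{\mathrm dt}{t^{k+1}}\\
&-\frac1{2\pi\ii}\oint_{|t|=e^{-\delta}}R_\xi(t)\frac{G_{n+1}(t)}{G_{n+1}(\xi)}\frac{\mathrm dt}{t^{k+1}} .
\end{align*}
As $|G_j(t)|\le G_j(|t|)$, Lemma~\ref{lem:bounds} shows that the two integral terms together have modulus at most
\[
\frac8\delta\,e^{3\delta^2(d+2)/8}\bigl(e^{\delta(\mu_1-k)}+e^{\delta(k-\mu_{n+1})}\bigr).
\]
Now $\mu_1=2d/3+3/2$ and $\mu_{n+1}\ge3d/4$. So each summand in the parentheses is at most $e^{3\delta/2-\delta^2d}$, and the whole expression is at most
\[
\frac{16}\delta\,e^{3\delta/2+3\delta^2/4}\,e^{-5\delta^2d/8}\le\frac{20}\delta\,e^{-\delta^2d/2}.\qedhere
\]
\end{proof}

\section{The final interpolation}\label{sec:final}

It remains to combine the sequences $k\mapsto\xi^{-k}$ so as to produce a given order. We use a variant of Lagrange interpolation whose cost depends only on $\delta$ and the number of nodes.

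\begin{lemma}\label{lem:interpolate}
Let $k_1,\dots,k_N$ be distinct integers. There are complex numbers $b_\xi$ for $\xi\in U$, only finitely many of them nonzero, such that
\[
\sum_\xi b_\xi\,\xi^{-k_\ell}=\ell\quad\text{for }1\le\ell\le N,
\qquad\text{and}\qquad
\sum_\xi|b_\xi|\le(70/\delta)^N .
\]
\end{lemma}
\begin{proof}
For $\ell\ne m$ put $\theta_{\ell m}=\min\{\delta/N,\ \pi/|k_\ell-k_m|\}$, and let
\[
\varphi_\ell(k)=\prod_{m\ne\ell}\frac{1-e^{\ii\theta_{\ell m}(k-k_m)}}{1-e^{\ii\theta_{\ell m}(k_\ell-k_m)}} .
\]
Then $\varphi_\ell(k_\ell)=1$ and $\varphi_\ell(k_m)=0$ for $m\ne\ell$. Since $\sum_{m\ne\ell}\theta_{\ell m}\le\delta$, expanding the product writes $\varphi_\ell$ as a linear combination of sequences $\xi^{-k}$ with $\xi\in U$.

Fix $\ell$ and put $\alpha_m=\theta_{\ell m}|k_\ell-k_m|\in(0,\pi]$. The moduli of the coefficients in this expansion add up to at most
\[
\prod_{m\ne\ell}\frac1{\sin(\alpha_m/2)}\le\prod_{m\ne\ell}\frac\pi{\alpha_m}.
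\]
Order the other nodes by their distance from $k_\ell$. The $s$-th of them has distance at least $s/2$, so its value of $\alpha_m$ is at least $\delta s/(2N)$. The last product is therefore at most
\[
\frac{(2\pi N/\delta)^{N-1}}{(N-1)!}\le\Bigl(\frac{2\pi e}\delta\Bigr)^N .
\]
Since $1+\dots+N\le4^N$ and $8\pi e<70$, the coefficients of $\sum_\ell\ell\,\varphi_\ell$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii)]
Take the numbers $b_\xi$ from Lemma~\ref{lem:interpolate} and put $K=e^{\delta^2d/8}$. Because $N\le\varepsilon d$, we have $\sum_\xi|b_\xi|\le K$. Consider the real polynomial
\[
F=2\Lambda K\,H_1+\operatorname{Re}\sum_\xi b_\xi H_\xi ,
\]
where the real part is taken coefficientwise. It is a linear combination of $g_1,\dots,g_n$. By Lemma~\ref{lem:bounds}, the weight of $g_j$ is
\[
2\Lambda K\,w_j(1)+\operatorname{Re}\sum_\xi b_\xi\,w_j(\xi)\ge\Lambda K\,w_j(1)>0 .
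\]
By Proposition~\ref{prop:wave}, for every $\ell$,
\[
\bigl|[t^{k_\ell}]F-2\Lambda K-\ell\bigr|
\le3\Lambda K\cdot\frac{20}\delta\,e^{-\delta^2d/2}
=\frac{60}\delta\,e^{\delta^2/2}\,e^{-\delta^2d/8}.
\]
This is less than $1/2$ once $d$ is large in terms of $\delta$, and then
\[
[t^{k_1}]F<[t^{k_2}]F<\dots<[t^{k_N}]F .
\]
These strict inequalities are preserved by small perturbations and by positive scaling. Proposition~\ref{prop:realise}, applied to $F$, now provides the required cell sphere.
\end{proof}

\end{document}
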